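\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Dc}{\mathbf D}
\newcommand{\Ec}{\mathbf E}
\newcommand{\uno}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}

\title[Double groupoids and invariant functionals]{Quantum groupoids attached to double groupoids: a proof by invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Andruskiewitsch and Natale that attaches a weak Hopf algebra to a finite double groupoid with a suitable weight on its points. Only the multiplicativity of the coproduct is checked by counting. The other seven axioms are deduced from the strong invariance of one explicit linear functional.
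\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give a short proof of the main result of \cite{AN2}, which builds a quantum groupoid on the span of the boxes of a finite double groupoid.

\medbreak
A \emph{quantum groupoid}, or weak Hopf algebra \cite{BS,BNS}, has a multiplicative coproduct that need not preserve the unit. Seven further identities are required of it: two for the unit, two for the counit and three for the antipode.

\medbreak
A \emph{double groupoid} consists of boxes that can be composed and inverted in two directions. Stacking boxes defines a product on their span, and cutting a box into a left and a right part defines a coproduct. Andruskiewitsch and Natale showed in \cite{AN1} that this gives a quantum groupoid when each corner is filled by exactly one box. In \cite{AN2} they proved that it is enough for each corner to have some filling, provided the coproduct is weighted, and they characterized the weights on the points that can be used. These results, \cite[Theorems 2.3 and 3.6]{AN2}, are Theorems \ref{filling} and \ref{weighted} below.

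Their proof, the only earlier one that we know, takes the axioms one at a time. Each becomes a statement about arrays of boxes, of sizes up to $3\times 3$, which is settled by a factorization or counting lemma; see \cite[Lemmas 1.1--1.3, 1.11, 1.20, 1.21, Propositions 1.14, 3.3]{AN2}.

\medbreak
Our proof rests on one observation. A functional $\lambda$ supported on the vertical identity boxes satisfies
$$
\Ss(A_1)\,\lambda(A_2\cdot B)=B_1\,\lambda(A\cdot B_2)
$$
for all boxes $A$, $B$, where $\Ss$ is the proposed antipode. Indeed, each side has at most one term, namely $B$ with the half-turn of $A$ attached on its right. We show that this identity and the multiplicativity of the coproduct imply all seven remaining axioms (Proposition \ref{criterion}). Thus only the $2\times 2$ arrays that express multiplicativity have to be counted.

\medbreak
The displayed identity is the \emph{strong invariance} familiar from Kac algebras, and the idea of deriving the weak Hopf axioms from it has a precedent. Yamanouchi \cite{Y} used it to define generalized Kac algebras, and Nill \cite[Section 8]{N} and Nikshych and Vainerman \cite[Theorem 2.5.1]{NV} proved that these are weak Hopf algebras. In that setting one has a $C^*$-algebra, $\lambda$ is a trace and $\Ss^2=\id$. None of this can be assumed here (see \cite[Example 2.8]{AN2}), and Proposition \ref{criterion} is a version of their result that does without it. The intermediate identity \eqref{key} is one of the axioms in \cite{BS} and \cite[Definition 2.1.1]{NV}. That strong invariance makes $\Ss$ reverse the coproduct is known from quantum hypergroups \cite{DV}, \cite[Proposition 2.6]{LV}. A related passage from Frobenius functionals to Hopf algebroids appears in \cite{Sz}. The construction itself, the formulas in the theorems, Lemma \ref{corner}, the count in Lemma \ref{mult} and the product rule \eqref{coreprod} come from \cite{AN2}. Everything that we use is proved below, apart from the semisimplicity of finite groupoid algebras.

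\medbreak
Section \ref{s1} fixes the notation for double groupoids. Section \ref{s2} contains the criterion, which is pure algebra. In Section \ref{s3} we check its hypotheses and prove the two theorems.

\bigbreak
{\bf Conventions.} The field $\ku$ has characteristic zero. Arrows are composed from left to right, and a point is identified with its identity arrows. We write $\Delta(a)=a_1\otimes a_2$, with summation understood. Numbered references to \cite{AN2,NV} follow the arXiv versions.

\section{Double groupoids}\label{s1}

\subsection{Boxes}

\

Let $\T$ be a finite double groupoid, that is, a groupoid object in finite groupoids. It has points $\Pc$, horizontal arrows $\Hc$, vertical arrows $\Vc$ and boxes $\B$. An arrow $x\in\Hc$ goes from $l(x)$ to $r(x)$, and an arrow $g\in\Vc$ from $t(g)$ to $b(g)$. A box $A$ has top and bottom sides $t(A),b(A)\in\Hc$, left and right sides $l(A),r(A)\in\Vc$, and vertices $tl(A)$, $tr(A)$, $bl(A)$, $br(A)$.

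The horizontal composite $AB$ is defined when $r(A)=l(B)$. The vertical composite $A\cdot B$, with $A$ on top, is defined when $b(A)=t(B)$. Both are groupoid operations, and four boxes that fit in a $2\times2$ array obey the \emph{interchange law}
$$
(AB)\cdot(CD)=(A\cdot C)(B\cdot D).
$$
We write $[x]$ for the vertical identity box with top and bottom $x$, and $\langle g\rangle$ for the horizontal identity box with left and right sides $g$. Their other sides are identities, and $[xy]=[x][y]$.

The horizontal inverse $A^h$ is a mirror image of $A$: left and right are exchanged, and the top and bottom arrows are inverted. The vertical inverse $A^v$ is the other mirror image, and $A^{-1}=(A^h)^v=(A^v)^h$ is the half-turn. By interchange,
$$
(A\cdot B)^h=A^h\cdot B^h,\qquad (AB)^{-1}=B^{-1}A^{-1},\qquad (A\cdot B)^{-1}=B^{-1}\cdot A^{-1}.
$$

\subsection{Core groupoids}

\

The core groupoids of Brown and Mackenzie \cite{BM} are needed only to describe the source and target subalgebras. Let
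$$
\Dc=\{D\in\B:\ l(D),b(D)\in\Pc\},\qquad \Ec=\{E\in\B:\ r(E),t(E)\in\Pc\}.
$$
Regard $D\in\Dc$ as an arrow from $s(D)=tr(D)$ to $e(D)=tl(D)$, and put $D\diamond L=([t(L)]D)\cdot L$ when $e(D)=s(L)$. Interchange gives
\begin{equation}\label{diamond}
([w\,t(L)]D)\cdot([w]L)=[w](D\diamond L),\qquad w\in\Hc,\ r(w)=e(L).
\end{equation}
Taking $w=t(M)$ and composing with $M\in\Dc$ at the bottom shows that $\diamond$ is associative. The boxes $[P]$, $P\in\Pc$, are identities, and $[t(D)^{-1}]D^v$ is a left inverse of $D$. So $\Dc$ is a groupoid. The groupoid structure of $\Ec$ is obtained by transport along $D\mapsto D^{-1}$; in particular $s(E)=bl(E)$ and $e(E)=br(E)$.

For $A\in\B$ we set
\begin{align*}
\phi(A)&=A^{-1}\cdot\langle r(A)\rangle\in\Dc &&\text{if } t(A)\in\Pc,\\
\psi(A)&=\langle l(A)\rangle\cdot A^{-1}\in\Ec &&\text{if } b(A)\in\Pc.
\end{align*}
Then $\psi(A)^{-1}=\phi(A^{-1})$, and $\phi(D^{-1})=D$ for $D\in\Dc$.

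\subsection{Corner functions}

\

A \emph{corner} is a pair $(g,x)\in\Vc\times\Hc$ with $t(g)=r(x)$. Let $F(g,x)$ be the set of boxes with right side $g$ and top $x$. The \emph{filling condition} says that no $F(g,x)$ is empty. Put
$$
\urcorner(A)=\#F(r(A),t(A)),\qquad \theta(P)=\#F(P,P)\geq 1.
$$
Likewise, $\ulcorner(A)$ counts the boxes with the same left and top sides as $A$, and $\llcorner(A)$ those with the same left and bottom sides.

\begin{lemma}\label{corner}
We have $\urcorner(A)=\theta(bl(A))$, $\ulcorner(A)=\theta(br(A))$ and $\llcorner(A)=\theta(tr(A))$.
\end{lemma}

\begin{proof}
Let $P=bl(A)$. The map $E\mapsto A\cdot(E[b(A)])$ is a bijection from $F(P,P)$ to $F(r(A),t(A))$, with inverse $V\mapsto(A^v\cdot V)[b(A)^{-1}]$. This gives the first formula. The others follow because $\ulcorner(A)=\urcorner(A^h)$ and $\llcorner(A)=\urcorner(A^{-1})$.
\end{proof}

\section{Quantum groupoids from invariant functionals}\label{s2}

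\subsection{The axioms}

\

Let $H$ be a unital associative algebra and a counital coassociative coalgebra. Its \emph{source} and \emph{target maps} are
$$
\epsilon_s(a)=1_1\,\epsilon(a1_2),\qquad \epsilon_t(a)=\epsilon(1_1a)\,1_2 .
$$
One calls $H$ a \emph{weak bialgebra} \cite{BNS} if, for all $a,b,c\in H$,
\begin{gather}
\Delta(ab)=\Delta(a)\Delta(b),\label{ax-mult}\\
\Delta^{(2)}(1)=(1\otimes\Delta(1))(\Delta(1)\otimes1)=(\Delta(1)\otimes1)(1\otimes\Delta(1)),\label{ax-unit}\\
\epsilon(abc)=\epsilon(ab_2)\epsilon(b_1c)=\epsilon(ab_1)\epsilon(b_2c).\label{ax-counit}
\end{gather}
It is a \emph{weak Hopf algebra} if, in addition, a linear map $\Ss:H\to H$ satisfies
\begin{equation}\label{ax-ant}
\Ss(a_1)a_2=\epsilon_s(a),\qquad a_1\Ss(a_2)=\epsilon_t(a),\qquad \Ss(a_1)a_2\Ss(a_3)=\Ss(a).
\end{equation}
The images of $\epsilon_s$ and $\epsilon_t$ are the \emph{source} and \emph{target subalgebras}.

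\subsection{A criterion}

\begin{prop}\label{criterion}
Let $H$ be a finite-dimensional algebra and coalgebra satisfying \eqref{ax-mult}. Let $\Ss$ be an algebra anti-automorphism of $H$, and let $\lambda\in H^*$ be such that the form $(a,b)\mapsto\lambda(ab)$ is non-degenerate. Suppose that
\begin{equation}\label{inv}
\Ss(a_1)\,\lambda(a_2b)=b_1\,\lambda(ab_2),\qquad a,b\in H.
\end{equation}
Then $H$ is a weak Hopf algebra with antipode $\Ss$, and $\Ss\epsilon_t=\epsilon_s\Ss$.
\end{prop}

\begin{proof}
We proceed in three steps.

\begin{step}
For every $b\in H$,
\begin{equation}\label{key}
\Ss(b_1)b_2\otimes b_3=1_1\otimes b1_2 .
\end{equation}
\end{step}

Use \eqref{inv}, then \eqref{ax-mult}, then \eqref{inv} for the pair $(ab,1)$:
\begin{align*}
\Ss(b_1)b_2\,\lambda(ab_3)&=\Ss(b_1)\Ss(a_1)\,\lambda(a_2b_2)\\
&=\Ss((ab)_1)\,\lambda((ab)_2)=1_1\,\lambda(ab1_2).
\end{align*}
Since $a$ is arbitrary, \eqref{key} follows by non-degeneracy. Applying $\id\otimes\epsilon$ to it gives $\Ss(b_1)b_2=\epsilon_s(b)$, the first identity in \eqref{ax-ant}.

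\begin{step}
The unit and counit axioms.
\end{step}

We now have $\epsilon_s(b_1)\otimes b_2=(1\otimes b)\Delta(1)$. For $b=1$ this says that $\Delta(1)=\epsilon_s(1_1)\otimes 1_2$. Apply $\id\otimes\Delta$, and use the same identity on the first two factors:
$$
\Delta^{(2)}(1)=\epsilon_s(1_1)\otimes1_2\otimes1_3=(1\otimes\Delta(1))(\Delta(1)\otimes1).
$$
Next write \eqref{key} for $a$ and multiply on the right by $\Delta(b)$. By \eqref{ax-mult},
$$
(\Ss(a_1)\otimes1)\,\Delta(a_2b)=b_1\otimes ab_2 .
$$
Applying $\id\otimes\epsilon$ gives $\epsilon_s(a)b=b_1\epsilon(ab_2)$. Hence $\epsilon(\epsilon_s(a)d)=\epsilon(ad)$ for all $d\in H$, and
$$
\epsilon(ab_2)\epsilon(b_1c)=\epsilon(\epsilon_s(a)bc)=\epsilon(abc).
$$

This proves one unit axiom and one counit axiom. The other two are the same statements for $H^{\op}$, which has the opposite product and the same coproduct. They hold because $(H^{\op},\Ss^{-1},\lambda)$ also satisfies our hypotheses: for this triple \eqref{inv} reads $\Ss^{-1}(a_1)\lambda(ba_2)=b_1\lambda(b_2a)$, which is $\Ss^{-1}$ applied to \eqref{inv} for the pair $(b,a)$.

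\begin{step}
The remaining antipode axioms.
\end{step}

Three uses of \eqref{inv} give
\begin{align*}
\Ss(a_2)\otimes\Ss(a_1)\,\lambda(a_3b)&=b_1\otimes\Ss(a_1)\,\lambda(a_2b_2)\\
&=b_1\otimes b_2\,\lambda(ab_3)=\Delta(\Ss(a_1))\,\lambda(a_2b).
\end{align*}
Choosing $b$ with $\lambda(-\,b)=\epsilon$, we see that the bijection $\Ss$ reverses the coproduct, and therefore preserves the counit. Reversing both product and coproduct exchanges the definitions of $\epsilon_s$ and $\epsilon_t$, so $\Ss\epsilon_s=\epsilon_t\Ss$ and $\Ss\epsilon_t=\epsilon_s\Ss$. Consequently, applying $\Ss$ to the first identity in \eqref{ax-ant} yields the second one for the arbitrary element $\Ss(a)$. Finally, by \eqref{key} and since $\epsilon_t(1)=1$,
\[
\Ss(a_1)a_2\Ss(a_3)=1_1\Ss(a1_2)=1_1\Ss(1_2)\Ss(a)=\epsilon_t(1)\Ss(a)=\Ss(a).\qedhere
\]
\end{proof}

\section{The quantum groupoids of a double groupoid}\label{s3}

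\subsection{The construction}

\

Let $\ku\T$ be the groupoid algebra of vertical composition. It has basis $\B$, the product of two boxes is $A\cdot B$ when this is defined and $0$ otherwise, and the unit is $\uno=\sum_{x\in\Hc}[x]$. In this section the product is always written with a dot, and juxtaposition of boxes means horizontal composition. For $D\in\Dc$ and $E\in\Ec$ put
$$
{}_D\uno=\sum_{z\in\Hc,\ r(z)=e(D)}[z]D,\qquad \uno_E=\sum_{z\in\Hc,\ l(z)=e(E)}E[z].
$$

\begin{theorem}[{\cite[Theorem 2.3]{AN2}}]\label{filling}
If $\T$ satisfies the filling condition, then $\ku\T$ is a semisimple weak Hopf algebra with coproduct
$$
\Delta(A)=\sum_{XY=A}\frac{1}{\urcorner(Y)}\,X\otimes Y=\sum_{XY=A}\frac{1}{\ulcorner(X)}\,X\otimes Y .
$$
With $\kappa(A)=\ulcorner(A)/\llcorner(A)$, its antipode and its source and target maps are
\begin{align}
\Ss(A)&=\kappa(A)\,A^{-1},\label{antipode}\\
\epsilon_s(A)&=\begin{cases}{}_{\phi(A)}\uno&\text{if }t(A)\in\Pc,\\ 0&\text{otherwise,}\end{cases}\label{source}\\
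\epsilon_t(A)&=\begin{cases}\kappa(A)\,\uno_{\psi(A)}&\text{if }b(A)\in\Pc,\\ 0&\text{otherwise.}\end{cases}\label{target}
\end{align}
The source subalgebra is isomorphic to $\ku\Dc$, and the target subalgebra to $(\ku\Ec)^{\op}$.
\end{theorem}

We shall deduce this from the corresponding statement for general weights.

\subsection{General weights}

\

Let $\T$ be any finite double groupoid and $\vartheta:\Pc\to\ku^\times$ any function. We denote by $\ku^{(\vartheta)}\T$ the algebra $\ku\T$ with the coproduct
\begin{equation}\label{coprod}
\Delta(A)=\sum_{XY=A}\vartheta(bl(Y))\,X\otimes Y=\sum_{r(Y)=r(A)}\vartheta(bl(Y))\,AY^h\otimes Y .
\end{equation}
It is coassociative, since both iterated coproducts give a factorization $A=XYZ$ the weight $\vartheta(bl(Y))\vartheta(bl(Z))$. The counit is $\epsilon(A)=\vartheta(bl(A))^{-1}$ if $A$ is a horizontal identity, and $\epsilon(A)=0$ for other boxes. For a corner $(g,x)$ and a box $A$, set
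\begin{equation}\label{ckappa}
c(g,x)=\sum_{V\in F(g,x)}\vartheta(bl(V)),\qquad \kappa(A)=\frac{\vartheta(tr(A))}{\vartheta(br(A))}.
\end{equation}

\begin{lemma}\label{mult}
The coproduct \eqref{coprod} is multiplicative if and only if $c(g,x)=1$ for every corner $(g,x)$.
\end{lemma}

\begin{proof}
Summing over the boxes $V$, $W$ with $r(V)=r(A)$ and $r(W)=r(B)$,
$$
\Delta(A)\cdot\Delta(B)=\sum\vartheta(bl(V))\,\vartheta(bl(W))\ \big((AV^h)\cdot(BW^h)\big)\otimes (V\cdot W).
$$
A term is non-zero exactly when $b(V)=t(W)$ and $b(A)=t(B)$. So the sum vanishes if $A\cdot B=0$. Otherwise put $C=A\cdot B$ and group the terms according to $Y=V\cdot W$. Then $r(Y)=r(C)$, $bl(W)=bl(Y)$, and the first tensor factor is $CY^h$ by interchange. For a given $Y$, the box $V$ is any element of $F(r(A),t(Y))$, and it determines $W=V^v\cdot Y$. Thus
$$
\Delta(A)\cdot\Delta(B)=\sum_{r(Y)=r(C)}c(r(A),t(Y))\ \vartheta(bl(Y))\,CY^h\otimes Y .
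$$
This equals $\Delta(C)$ precisely when all the factors $c(r(A),t(Y))$ are $1$. Every corner $(g,x)$ occurs, as one sees by taking $A=\langle g\rangle$, $B=\langle g^{-1}\rangle$, $Y=[x]$.
\end{proof}

Define $\Ss$ by \eqref{antipode}, with $\kappa$ as in \eqref{ckappa}. Define a functional $\lambda$ by $\lambda([x])=\vartheta(l(x))^{-1}$ for $x\in\Hc$, and $\lambda(A)=0$ for all other boxes.

\begin{lemma}\label{invariance}
The map $\Ss$ is an algebra anti-automorphism, the form $\lambda(A\cdot B)$ is non-degenerate, and \eqref{inv} holds.
\end{lemma}

\begin{proof}
The half-turn is a bijection that reverses vertical composition, and $\kappa(A\cdot B)=\kappa(A)\kappa(B)$ for composable boxes, because $br(A)=tr(B)$. This proves the first claim. The second holds because $\lambda(A\cdot B)$ vanishes unless $B=A^v$, in which case it equals $\vartheta(tl(A))^{-1}=\vartheta(bl(B))^{-1}$.

For the same reason, in the last sum of \eqref{coprod} only $Y=B^v$ contributes to $\Ss(A_1)\lambda(A_2\cdot B)$, and only $Y=A^v$ contributes to $B_1\lambda(A\cdot B_2)$. Both expressions are therefore zero unless $r(B)=r(A)^{-1}$. In that case $\kappa(AB^{-1})=\vartheta(bl(B))/\vartheta(tl(B))$, and
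\begin{align*}
\Ss(A_1)\,\lambda(A_2\cdot B)&=\frac{\vartheta(tl(B))}{\vartheta(bl(B))}\,\Ss(AB^{-1})=BA^{-1},\\
B_1\,\lambda(A\cdot B_2)&=\frac{\vartheta(tl(A))}{\vartheta(tl(A))}\,BA^{-1}=BA^{-1}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{AN2}}]\label{weighted}
The algebra and coalgebra $\ku^{(\vartheta)}\T$ is a weak bialgebra if and only if $c(g,x)=1$ for every corner $(g,x)$. In that case it is a semisimple weak Hopf algebra, and \eqref{antipode}--\eqref{target} hold with $\kappa$ as in \eqref{ckappa}. The maps $D\mapsto{}_D\uno$ and $E\mapsto\uno_E$ give isomorphisms from $\ku\Dc$ onto the source subalgebra and from $(\ku\Ec)^{\op}$ onto the target subalgebra.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma \ref{mult}. If it holds, Lemmas \ref{mult} and \ref{invariance} and Proposition \ref{criterion} show that $\ku^{(\vartheta)}\T$ is a weak Hopf algebra with antipode $\Ss$. It is semisimple by Maschke's theorem, since a finite groupoid algebra is a product of matrix algebras over finite group algebras.

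\medbreak
It remains to identify the source and target. By \eqref{coprod},
$$
\epsilon_s(A)=\sum_{z\in\Hc}\ \sum_{r(Y)=r([z])}\vartheta(bl(Y))\,\epsilon(A\cdot Y)\ [z]Y^h .
$$
Here $r(Y)$ is an identity, so $\epsilon(A\cdot Y)\ne0$ only if $A\cdot Y=\langle r(A)\rangle$. This happens exactly when $t(A)\in\Pc$ and $Y=A^v\cdot\langle r(A)\rangle=\phi(A)^h$. The coefficient is then $1$, and \eqref{source} follows.

Since $\phi$ is onto, the elements ${}_D\uno$ span the source subalgebra. They are linearly independent, because the box $[z]D$ determines its bottom $z$, and hence $D$. The boxes $[z]D$ and $[w]L$ are vertically composable exactly when $z=w\,t(L)$, which requires $e(D)=s(L)$. So \eqref{diamond} gives
\begin{equation}\label{coreprod}
{}_D\uno\cdot{}_L\uno=\delta_{e(D),s(L)}\ {}_{D\diamond L}\uno ,
\end{equation}
and the source subalgebra is $\ku\Dc$.

Finally, $\kappa(E[z])=1$ for $E\in\Ec$, so $\Ss(\uno_E)={}_{E^{-1}}\uno$. The statements about the target now follow from those about the source, because $\epsilon_t=\Ss^{-1}\epsilon_s\Ss$, $\phi(A^{-1})=\psi(A)^{-1}$, and $\Ss$ reverses products.
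\end{proof}

\begin{proof}[Proof of Theorem \ref{filling}]
Take $\vartheta=1/\theta$. By Lemma \ref{corner}, $\Delta$ and $\kappa$ become those of Theorem \ref{filling}; note that $bl(Y)=br(X)$ in a composite $XY$. Let $(g,x)$ be a corner and $n=\#F(g,x)$, so that $n\geq1$ by the filling condition. Each $V\in F(g,x)$ has $\theta(bl(V))=\urcorner(V)=n$. Hence $c(g,x)=n\cdot\frac1n=1$, and Theorem \ref{weighted} applies.
\end{proof}

\begin{remark}
The characteristic of $\ku$ was used only for semisimplicity and to invert $\theta$. The rest of Theorem \ref{weighted} holds over any field.
\end{remark}

\end{document}
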